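\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\demo}{\hfill$\Diamond$}
\newcommand{\bs}{\blacksquare}

\title{Optimal nested code pairs from\\ Cartesian product point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider codes $C_2\subset C_1$ obtained by evaluating decreasing sets of monomials on a Cartesian product of $m$ subsets of $\F_q$. When both relative minimum distances are prescribed, the codimension is at most the number $\gamma$ of monomials whose two Feng-Rao values are large enough. For $m=2$ we attain $\gamma$ for all point sets and all distances. This replaces the two constructions of Galindo, Geil, Hernando and Ruano by a single optimal one. At length $s^2$ it raises the codimension of their second construction from at most $s$ to as much as a constant times $s^2$, without changing the distances. For $m\geq3$ the bound is attained on suitable point sets over an extension field, but on $\F_q^m$ it can exceed the optimum by a factor $m/2$. Allowing non-monomial codes, we obtain explicit pairs over $\F_q$ of codimension at least $\gamma$ for all $q$, all $m$ and all distances, as soon as the length exceeds an absolute constant.\\

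\noindent{\bf Keywords:} asymmetric quantum code, Feng-Rao bound, generalized concatenation, monomial-Cartesian code, nested codes, ramp secret sharing, relative minimum distance.
\end{abstract}

\section{Introduction}\label{secintro}

A pair of linear codes $C_2\subset C_1\subseteq\F_q^n$ has three basic parameters besides its length. They are the codimension $\ell=\dim C_1-\dim C_2$ and the two relative minimum distances
\begin{align*}
M_1(C_1,C_2)&=\min\{w_H(\vec c)\mid \vec c\in C_1\setminus C_2\},\\
M_1(C_2^\perp,C_1^\perp)&=\min\{w_H(\vec c)\mid \vec c\in C_2^\perp\setminus C_1^\perp\},
\end{align*}
where $w_H$ is the Hamming weight. If these distances are at least $\delta$ and $\delta^\perp$, respectively, we speak of an $(n,\ell,\delta,\delta^\perp)_q$-pair. The problem treated here is to maximize $\ell$ for given positive integers $\delta$ and $\delta^\perp$.

There are two main applications. An $(n,\ell,\delta,\delta^\perp)_q$-pair defines a linear ramp secret sharing scheme with $n$ shares in $\F_q$ and secrets in $\F_q^\ell$, in which any $\delta^\perp-1$ shares reveal nothing and any $n-\delta+1$ shares determine the secret~\cite{KUM}. By the CSS construction it also defines an asymmetric quantum code $[[n,\ell,d_z/d_x]]_q$ with $d_z\geq\delta$ and $d_x\geq\delta^\perp$~\cite{SKR}. We use the latter notation for numerical data.\\

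Galindo, Geil, Hernando and Ruano~\cite{GGHR} studied the problem for the following codes. Let $S=S_1\times\cdots\times S_m\subseteq\F_q^m$, $s_t=\#S_t\geq2$ and $n=s_1\cdots s_m$. For a subset $L$ of
$$\Delta=\Delta(s_1,\ldots,s_m)=\{X_1^{i_1}\cdots X_m^{i_m}\mid 0\leq i_t<s_t,\ t=1,\ldots,m\}$$
let $C(L)\subseteq\F_q^n$ be spanned by the evaluations on $S$ of the monomials in $L$. Its dimension is $\#L$. The set $L$ is \emph{decreasing} if it contains all divisors of its elements, and we call $C(L_2)\subset C(L_1)$ a \emph{decreasing pair} if $L_1$ and $L_2$ are decreasing. The Feng-Rao bounds attach two values to a monomial $N=X_1^{i_1}\cdots X_m^{i_m}\in\Delta$:
$$D(N)=\prod_{t=1}^m(s_t-i_t),\qquad D^\perp(N)=\prod_{t=1}^m(i_t+1).$$

\begin{definition}
Given $\delta$ and $\delta^\perp$, put
$$A=\{N\in\Delta\mid D(N)\geq\delta\},\quad B=\{N\in\Delta\mid D^\perp(N)<\delta^\perp\},\quad G=A\setminus B,$$
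and let $\gamma=\gamma(s_1,\ldots,s_m;\delta,\delta^\perp)=\#G$.
\end{definition}

Two families of decreasing pairs are given in~\cite{GGHR}. The first one \cite[Theorem 17]{GGHR} requires $B\subset A$, in which case $C(B)\subset C(A)$ is an $(n,\gamma,\delta,\delta^\perp)_q$-pair. The second one \cite[Theorem 27]{GGHR} requires $s_1=s_2=s$, and consists of
\begin{equation}\label{eqold}
\big(s^2,\ j-i+1,\ (s-i)(s-j),\ (i+1)(j+1)\big)_q\text{-pairs},\qquad 0\leq i\leq j<s.
\end{equation}
Its version for $m$ sets of size $s$ \cite[Theorem 31]{GGHR} also has codimension at most $s$. For unequal sizes no general rule was found \cite[Example 14]{GGHR}.

Christensen and Geil~\cite{CG} later gave two corresponding constructions for the Hermitian curve, and Geil~\cite{Geil} studied the access structures of monomial pairs. Closest to the present work are two papers on quantum local recovery. Galindo, Hernando, Mart\'in-Cruz and Matsumoto~\cite{GHMM} use the lexicographic ordering to treat pairs for which $L_1\setminus L_2$ is a centered rectangle. Li, Li, Luo and Ling~\cite{LLLL} define pairs row by row within a centered band of rows, also in more variables, and bound their relative distances. Our bivariate pairs have this row-by-row shape, except that the band need not be centered. To our knowledge the largest codimension for prescribed distances has not been determined before. We prove the following.

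\begin{theorem}\label{themain}
Let $2\leq s_1,\ldots,s_m\leq q$ and let $\delta,\delta^\perp$ be positive integers. Every decreasing $(n,\ell,\delta,\delta^\perp)_q$-pair has $\ell\leq\gamma$. Moreover, for $\gamma>0$:
\begin{enumerate}
\item If $m=2$, then on every point set $S$ there is a decreasing $(n,\gamma,\delta,\delta^\perp)_q$-pair.
\item For every $m$ the same holds on an explicit point set over $\F_{q^n}$ with the given sizes. It does not hold on all point sets: for $S=\F_q^m$ with $q$ odd and $m\geq3$ there are distances for which $\gamma=m$, whereas the best decreasing pair has $\ell=2$.
\item There is an absolute constant $n_0$ such that, for all $q$ and $m$ and all $n\geq n_0$, there is an explicit $(n,\ell,\delta,\delta^\perp)_q$-pair with $\ell\geq\gamma$.
\end{enumerate}
\end{theorem}

For instance, part~1 turns the code $[[49,5,12/12]]_7$ of~\cite{GGHR} into $[[49,9,12/12]]_7$. The pairs in part~3 need not be monomial, and they may be far better than every decreasing pair. Optimality in this paper always refers to decreasing pairs. Other nested codes, such as those guaranteed by the Gilbert-Varshamov bound~\cite{Mat}, can be better, in particular when $q$ or $n$ is large.

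Section~\ref{secbound} contains the upper bound. In Section~\ref{sectwo} we attain it for two variables and compare the result with known parameters. Section~\ref{secmore} treats decreasing pairs in more variables, and Section~\ref{seclong} the non-monomial pairs. In Section~\ref{secconcl} we carry part~1 over to the Hermitian curve and say what remains open. The estimates behind part~3 are collected in Appendix~\ref{app}. A $\Diamond$ closes each example.

\section{Decreasing pairs on Cartesian product point sets}\label{secbound}

We first recall how to dualize, cf.~\cite{LMS,CLMS}. For $N\in\Delta$ and $L\subseteq\Delta$ write
$$N^*=X_1^{s_1-1}\cdots X_m^{s_m-1}/N,\qquad L^*=\{N^*\mid N\in\Delta\setminus L\}.$$
Then $D(N^*)=D^\perp(N)$, so $\gamma$ is symmetric in $\delta$ and $\delta^\perp$. If $L$ is decreasing, then so is $L^*$. For $P=(P_1,\ldots,P_m)\in S$ let
$$w(P)=\prod_{t=1}^m\ \prod_{x\in S_t\setminus\{P_t\}}(P_t-x)^{-1}.$$
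By Lagrange interpolation in each variable, $\sum_{P\in S}w(P)P_1^{e_1}\cdots P_m^{e_m}$ equals $0$ if $e_t<s_t-1$ for some $t$, and equals $1$ if $e_t=s_t-1$ for all $t$. Thus for $M,N\in\Delta$
\begin{equation}\label{eqpairing}
\sum_{P\in S}w(P)M(P)N^*(P)=\begin{cases}0&\text{if $N$ does not divide $M$,}\\1&\text{if $N=M$.}\end{cases}
\end{equation}

\begin{lemma}\label{lemdual}
If $L$ is decreasing, then $C(L)^\perp$ is obtained from $C(L^*)$ by multiplying the coordinate at $P$ by $w(P)$, for all $P\in S$. Hence a decreasing pair satisfies
$M_1(C(L_2)^\perp,C(L_1)^\perp)=M_1(C(L_2^*),C(L_1^*))$.
\end{lemma}
\begin{proof}
No $N\notin L$ divides an $M\in L$. So~(\ref{eqpairing}) gives the orthogonality, and the dimensions add up to $n$.
\end{proof}

\begin{proposition}\label{propupper}
Let $L_2\subset L_1$ be decreasing. Then
\begin{align}
M_1(C(L_1),C(L_2))&\leq\min\{D(N)\mid N\in L_1\setminus L_2\},\label{equp1}\\
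M_1(C(L_2)^\perp,C(L_1)^\perp)&\leq\min\{D^\perp(N)\mid N\in L_1\setminus L_2\}.\label{equp2}
\end{align}
In particular, a decreasing $(n,\ell,\delta,\delta^\perp)_q$-pair has $L_1\setminus L_2\subseteq G$ and $\ell\leq\gamma$.
\end{proposition}
\begin{proof}
Let $N=X_1^{i_1}\cdots X_m^{i_m}\in L_1\setminus L_2$. As in~\cite{GGHR}, choose $Z_t\subset S_t$ of size $i_t$ and consider $\prod_t\prod_{x\in Z_t}(X_t-x)$. The monomials of this polynomial divide $N$, and $N$ is one of them. It therefore gives a word in $C(L_1)\setminus C(L_2)$, and the weight of that word is $D(N)$. This proves~(\ref{equp1}). Applying it to $L_1^*\subset L_2^*$ gives~(\ref{equp2}).
\end{proof}

\begin{remark}
The bound $\ell\leq\gamma$ also holds for arbitrary $L_2\subset L_1$ if the distances are certified by the Feng-Rao bounds in \cite[Theorem 16]{GGHR}, with any monomial ordering. Indeed, those bounds are minima of $D$ and $D^\perp$ over sets containing $L_1\setminus L_2$.
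\end{remark}

\section{Two variables}\label{sectwo}

The obstacle to attaining $\gamma$ is the set $B\setminus A$ of monomials for which both values are too small. Each of them has to be put into both codes or left out of both. We begin with an example, writing $X=X_1$ and $Y=X_2$.

\begin{example}\label{exseven}
Let $S=\F_7\times\F_7$ and $\delta=\delta^\perp=12$. Then $B\setminus A=\{X^6,Y^6\}$, so the first construction of~\cite{GGHR} does not apply. The second one uses the five monomials of $G$ of degree $6$. However, $G$ has nine elements. We put $X^6$ into both codes and $Y^6$ into neither, that is, $L_1=A\cup\{X^6\}$ and $L_2=B\setminus\{Y^6\}$. See Figure~\ref{figseven}.

A polynomial giving a word in $C(L_1)\setminus C(L_2)$ involves $Y$. Its leading monomial in the lexicographic ordering with $X\prec Y$ is therefore not $X^6$. So it lies in $A$, and the Feng-Rao bound gives weight at least $12$. As $L_2^*=L_1$ and $L_1^*=L_2$, the dual distance is the same. We have found a $(49,9,12,12)_7$-pair.\demo
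\end{example}

\begin{figure}[h]
$$\begin{array}{c|ccccccc}
Y^6&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\
Y^5&\circ&\bs&\cdot&\cdot&\cdot&\cdot&\cdot\\
Y^4&\circ&\circ&\bs&\bs&\cdot&\cdot&\cdot\\
Y^3&\circ&\circ&\bs&\bs&\bs&\cdot&\cdot\\
Y^2&\circ&\circ&\circ&\bs&\bs&\cdot&\cdot\\
Y&\circ&\circ&\circ&\circ&\circ&\bs&\cdot\\
1&\circ&\circ&\circ&\circ&\circ&\circ&\circ\\ \hline
&1&X&X^2&X^3&X^4&X^5&X^6
\end{array}$$
\caption{Example~\ref{exseven}. Circles mark $L_2$ and squares mark $L_1\setminus L_2=G$.}
\label{figseven}
\end{figure}

The example works because no element of $B\setminus A$ lies in the band of rows spanned by $G$. We shall see that this is always so. With Section~\ref{seclong} in mind we argue in a setting that allows extension fields. The next lemma is a version for pairs of generalized concatenation~\cite{BZ,Zin}. For quantum versions see~\cite{Fuj,GSSSZ,WZGS}, and for monomial codes see~\cite{LLLL}. The chain of inner codes is read downwards for one distance and upwards for the other.

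\begin{lemma}\label{lemconc}
Let $V_0\subset V_1\subset\cdots\subset V_h\subseteq\F_q^s$, where $V_{g-1}\subset V_g$ is an $(s,k,d_g,d_g^\perp)_q$-pair for $g=1,\ldots,h$. Let $1\leq\nu\leq q^k$, and assume that all the numbers
\begin{equation}\label{eqe}
e_g=\nu+2-\lceil\delta/d_g\rceil-\lceil\delta^\perp/d_g^\perp\rceil
\end{equation}
are non-negative. Then there is an $\big(s\nu,\,k(e_1+\cdots+e_h),\,\delta,\,\delta^\perp\big)_q$-pair.
\end{lemma}
\begin{proof}
Write $V_g=V_{g-1}\oplus W_g$ and identify the $\F_q$-space $W_g$ with $\F_{q^k}$. Fix $\nu$ points of $\F_{q^k}$, and let $U_g(a)\subseteq W_g^\nu$ be the Reed-Solomon code of polynomials over $\F_{q^k}$ of degree less than $a$. Put $a_g=\nu+1-\lceil\delta/d_g\rceil$ and $b_g=\lceil\delta^\perp/d_g^\perp\rceil-1$. Then $a_g-b_g=e_g$ and $0\leq b_g\leq a_g\leq\nu$. The codes
$$C_1=V_0^\nu\oplus\bigoplus_{g=1}^hU_g(a_g),\qquad C_2=V_0^\nu\oplus\bigoplus_{g=1}^hU_g(b_g)$$
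are nested and have the stated codimension. Their words consist of $\nu$ blocks of length $s$.

Let $\vec c\in C_1\setminus C_2$. As $\vec c\notin V_0^\nu$, there is a largest $g$ for which its component in $U_g(a_g)$ is non-zero. This component has at least $\nu-a_g+1=\lceil\delta/d_g\rceil$ non-zero blocks. The corresponding blocks of $\vec c$ lie in $V_g\setminus V_{g-1}$ and have weight at least $d_g$ each. Thus $w_H(\vec c)\geq\delta$.

Let $\vec c\in C_2^\perp\setminus C_1^\perp$. All its blocks lie in $V_0^\perp$, but not all lie in $V_h^\perp$. Take the smallest $g$ for which some block is outside $V_g^\perp$, and let $J$ be the set of positions of such blocks. These blocks lie in $V_{g-1}^\perp\setminus V_g^\perp$. So they have weight at least $d_g^\perp$, and they are exactly the blocks not orthogonal to $W_g$. If $\#J\leq b_g$, then the blocks in $J$ of a word in $U_g(b_g)$ can be prescribed freely, and some such word is not orthogonal to $\vec c$. This contradicts $\vec c\in C_2^\perp$. Hence $\#J\geq\lceil\delta^\perp/d_g^\perp\rceil$ and $w_H(\vec c)\geq\delta^\perp$.
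\end{proof}

For a chain of Reed-Solomon codes the sign condition costs nothing.

\begin{proposition}\label{propchain}
Let $s\leq q$, let $k$ divide $s$ and let $1\leq\nu\leq q^k$. Then there is an $(s\nu,\ell,\delta,\delta^\perp)_q$-pair with
\begin{equation}\label{eqchain}
\ell=k\sum_{g=1}^{s/k}\max\left\{0,\ \nu+2-\left\lceil\frac{\delta}{s-gk+1}\right\rceil-\left\lceil\frac{\delta^\perp}{(g-1)k+1}\right\rceil\right\}.
\end{equation}
\end{proposition}
\begin{proof}
Let $V_g$ be the Reed-Solomon code of dimension $gk$ on $s$ fixed points of $\F_q$. We may take $d_g=s-gk+1$ and $d_g^\perp=(g-1)k+1$. If no $e_g$ is positive there is nothing to prove. Otherwise let $g_0$ and $g_1$ be the first and the last index with $e_g\geq1$. The function
$$\varphi(g)=\frac{\delta}{s-gk+1}+\frac{\delta^\perp}{(g-1)k+1}$$
is convex on $[1,s/k]$ and is at most $\nu+1$ at $g_0$ and at $g_1$. For $g_0\leq g\leq g_1$ we therefore have $e_g>\nu-\varphi(g)\geq-1$. Being an integer, $e_g$ is non-negative. Now apply Lemma~\ref{lemconc} to $V_{g_0-1}\subset\cdots\subset V_{g_1}$.
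\end{proof}

\begin{theorem}\label{thetwo}
Let $S_1,S_2\subseteq\F_q$ be of any sizes and assume $G\neq\emptyset$. Let $j_0$ and $j_1$ be the smallest and the largest exponent of $Y$ in $G$, and put
\begin{align*}
L_1&=\{X^iY^j\in\Delta\mid j<j_0\}\cup\{X^iY^j\in A\mid j_0\leq j\leq j_1\},\\
L_2&=\{X^iY^j\in\Delta\mid j<j_0\}\cup\{X^iY^j\in B\mid j_0\leq j\leq j_1\}.
\end{align*}
Then $C(L_2)\subset C(L_1)$ is a decreasing $(s_1s_2,\gamma,\delta,\delta^\perp)_q$-pair, and
\begin{equation}\label{eqgamma}
\gamma=\sum_{j=0}^{s_2-1}\max\left\{0,\ s_1+2-\left\lceil\frac{\delta}{s_2-j}\right\rceil-\left\lceil\frac{\delta^\perp}{j+1}\right\rceil\right\}.
\end{equation}
No decreasing pair on $S_1\times S_2$ with these distances has larger codimension.
\end{theorem}
\begin{proof}
Both sets are decreasing because $A$ and $B$ are. Use Proposition~\ref{propchain} with $k=1$, $s=s_2$ and $\nu=s_1$. Evaluate the inner codes on $S_2$ and the outer codes on $S_1$, and let $Y^j$ span $W_{j+1}$. In the notation of Lemma~\ref{lemconc} we have $X^iY^j\in A$ if and only if $i<a_{j+1}$, and $X^iY^j\in B$ if and only if $i<b_{j+1}$. So row $j$ of $G$ has $\max\{0,e_{j+1}\}$ elements. This proves~(\ref{eqgamma}), and it shows that the codes constructed there are $C(L_2)\subset C(L_1)$. The last claim is Proposition~\ref{propupper}.
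\end{proof}

For the distances in~(\ref{eqold}) the gain has a closed form.

\begin{corollary}\label{corgain}
For $0\leq i\leq j<s\leq q$, the largest codimension of a decreasing pair with $s_1=s_2=s$, $\delta=(s-i)(s-j)$ and $\delta^\perp=(i+1)(j+1)$ is
$$\ell(i,j)=j-i+1+\sum_{y=i}^{j}\left(\left\lfloor\frac{(y-i)(j-y)}{y+1}\right\rfloor+\left\lfloor\frac{(y-i)(j-y)}{s-y}\right\rfloor\right).$$
With $\ell_0=j-i+1$ we have $\ell(i,j)>\frac{4}{s+1}\binom{\ell_0}{3}-\ell_0$.
\end{corollary}
\begin{proof}
Put $p_y=(y-i)(j-y)$. Then
$$\frac{\delta}{s-y}=s-i-j+y-\frac{p_y}{s-y},\qquad\frac{\delta^\perp}{y+1}=i+j-y+1-\frac{p_y}{y+1}.$$
Hence row $y$ contributes $\max\{0,1+\lfloor p_y/(y+1)\rfloor+\lfloor p_y/(s-y)\rfloor\}$ to~(\ref{eqgamma}), which is zero unless $i\leq y\leq j$. The estimate follows from $\frac1{y+1}+\frac1{s-y}\geq\frac4{s+1}$ and $\sum_{y=i}^jp_y=\binom{\ell_0}{3}$.
\end{proof}

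Thus, when $j-i$ is proportional to $s$, the rate $\ell/n$ stays bounded away from zero, whereas in~(\ref{eqold}) it is at most $1/s$.

\begin{example}\label{extable}
Table~\ref{tabone} lists codes from the tables of~\cite{GGHR} together with the improvements given by~(\ref{eqgamma}). All codes in the left column are reported in~\cite{GGHR} to exceed the Gilbert-Varshamov bound. The third and fourth new codes also improve La Guardia's codes~\cite{LaG} $[[49,10,14/7]]_7$ and $[[49,6,12/11]]_7$, as listed in~\cite{GGHR}. At length $7\cdot7$ and distance $12$ the rectangles of~\cite{GHMM} give dimension $3$.\demo
\end{example}

\begin{table}[h]
\centering
\begin{tabular}{cc}
\cite{GGHR}&Theorem~\ref{thetwo}\\ \hline
$[[42,4,20/5]]_7$&$[[42,4,20/6]]_7$\\
$[[49,5,24/5]]_7$&$[[49,5,24/6]]_7$\\
$[[49,10,14/7]]_7$&$[[49,10,15/8]]_7$\\
$[[49,5,12/12]]_7$&$[[49,9,12/12]]_7$\\
$[[64,5,35/5]]_8$&$[[64,5,35/6]]_8$\\
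$[[64,10,24/7]]_8$&$[[64,10,24/8]]_8$\\
$[[64,5,21/12]]_8$&$[[64,7,21/12]]_8$\\
$[[81,5,32/12]]_9$&$[[81,7,32/12]]_9$
\end{tabular}
\caption{The parameters in Example~\ref{extable}.}
\label{tabone}
\end{table}

\section{Three or more variables}\label{secmore}

Ordinary concatenation (see e.g.\ \cite[Theorem 4]{ZP}) carries the gain over to any number of variables. We include the short proof, which shows that the result is again a decreasing pair.

\begin{lemma}\label{lemprod}
From a decreasing $(n,\ell,d,d^\perp)_q$-pair on $S$ and a decreasing $(n',\ell',f,f^\perp)_q$-pair on $S'$ one obtains a decreasing $(nn',\ell\ell',df,d^\perp f^\perp)_q$-pair on $S\times S'$.
\end{lemma}
\begin{proof}
Let the pairs be given by $L_2\subset L_1\subseteq\Delta$ and $K_2\subset K_1$, in disjoint sets of variables. Write $LK$ for the set of products of an element of $L$ and an element of $K$. The sets $E_v=\Delta K_2\cup L_vK_1$, $v=1,2$, are decreasing, and $E_1\setminus E_2=(L_1\setminus L_2)(K_1\setminus K_2)$.

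Let $F$ give a word in $C(E_1)\setminus C(E_2)$. For some $N\in K_1\setminus K_2$ the coefficient of $N$ in $F$ gives a word in $C(L_1)\setminus C(L_2)$, so it is non-zero at $d$ or more points $P\in S$. For each such $P$ the restriction of $F$ to $\{P\}\times S'$ lies in $C(K_1)\setminus C(K_2)$. Thus $F$ has at least $df$ non-zeros. Since $E_v^*=\Delta K_1^*\cup L_v^*K_2^*$, the same argument and Lemma~\ref{lemdual} give the dual distance.
\end{proof}

\begin{corollary}\label{corhigher}
Let $s_1=\cdots=s_m=s$, and let $N=X_1^{i_1}\cdots X_m^{i_m}\in\Delta$ with $i_{2t-1}\leq i_{2t}$ for $1\leq t\leq m/2$. On every $S$ there is a decreasing pair with relative minimum distances $D(N)$ and $D^\perp(N)$ and codimension $\prod_{t=1}^{\lfloor m/2\rfloor}\ell(i_{2t-1},i_{2t})$.
\end{corollary}
\begin{proof}
Combine the pairs of Corollary~\ref{corgain} by Lemma~\ref{lemprod}. For odd $m$ also use the Reed-Solomon pair with $L_1\setminus L_2=\{X_m^{i_m}\}$. The distances are exact by Proposition~\ref{propupper}.
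\end{proof}

For the same distances \cite[Theorem 31]{GGHR} has codimension $i_2-i_1+1$. On $\F_7^4$ the exponents $(1,5,1,5)$ now give $[[2401,81,144/144]]_7$ instead of $[[2401,5,144/144]]_7$.\\

We next ask whether $\gamma$ itself is attained. Unlike for $m=2$, the answer depends on the sets $S_t$ and not only on their sizes. The issue is how many non-zeros a polynomial must have on $S$ if one of its monomials, $N\in\Delta$, divides none of the others. There is at least one~\cite{Las}, but there may be fewer than $D(N)$~\cite{Rote}. On the point sets below there are always at least $D(N)$. Related estimates occur for subsystem products of quantum Reed-Solomon codes, see~\cite{BGV} and the references there.

\begin{theorem}\label{thespecial}
Let $T_t\subseteq\F_q$ with $\#T_t=s_t$, let $\F_{q^n}=\F_q(\theta)$, and put
$$\theta_t=\theta^{s_1\cdots s_{t-1}},\qquad S_t=\{1/(\theta_t-x)\mid x\in T_t\},\qquad t=1,\ldots,m.$$
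On $S=S_1\times\cdots\times S_m$ equality holds in~(\ref{equp1}) and~(\ref{equp2}) for every decreasing pair. In particular, $C(A\cap B)\subset C(A)$ is an $(n,\gamma,\delta,\delta^\perp)_{q^n}$-pair.
\end{theorem}
\begin{proof}
At $(\theta_1,\ldots,\theta_m)$ the monomials of $\Delta$ take the values $1,\theta,\ldots,\theta^{n-1}$, which are linearly independent over $\F_q$. In particular $\theta_t\notin\F_q$, and $S_t$ is well defined. By Lemma~\ref{lemdual} it suffices to treat~(\ref{equp1}).

Let $F$ have all its monomials in $L_1$, but not all in $L_2$. Among those outside $L_2$ choose $N$ of largest degree. As $L_2$ is decreasing, $N$ divides no other monomial of $F$. Suppose that $F$ has fewer than $D(N)$ non-zeros in $S$. Under $P\mapsto(\theta_t-1/P_t)_t$ they correspond to a subset of $T_1\times\cdots\times T_m$. Since $N^*$ has $D(N)$ divisors, some non-zero $\F_q$-linear combination $H$ of these divisors vanishes on that subset. Then
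$$K=N^*\cdot H(\theta_1-1/X_1,\ldots,\theta_m-1/X_m)$$
is a polynomial whose monomials divide $N^*$, and $FK$ vanishes on $S$. The coefficient of $N^*$ in $K$ is $H(\theta_1,\ldots,\theta_m)$, which is non-zero by the linear independence above.

Every monomial of $K$ has the form $Q^*$ with $Q$ a multiple of $N$. Such a $Q$ divides a monomial $M$ of $F$ only if $Q=M=N$. By~(\ref{eqpairing}), $\sum_{P\in S}w(P)F(P)K(P)$ is therefore the coefficient of $N$ in $F$ times the coefficient of $N^*$ in $K$. This is non-zero, a contradiction.
\end{proof}

The field in Theorem~\ref{thespecial} is too large for applications. What the theorem shows is that $\gamma$ is the exact maximum over all fields and all point sets of the given sizes. On $\F_q^m$ the optimum can be much smaller.

\begin{theorem}\label{thecounter}
Let $q$ be odd, $m\geq3$, $S=\F_q^m$, $\delta=q(q-1)^{m-1}$ and $\delta^\perp=2^{m-1}$. Then $\gamma=m$, but the largest codimension of a decreasing pair with these distances is $2$.
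\end{theorem}
\begin{proof}
We have $D(N)\leq q^m(1-1/q)^{\deg N}$ and $D^\perp(N)\leq2^{\deg N}$, with equality exactly when $N$ is squarefree. So $G$ consists of the $m$ squarefree monomials of degree $m-1$. Corollary~\ref{corhigher} with $N=X_2\cdots X_m$ gives codimension $2$.

Suppose that $\ell\geq3$, and put $T=X_4\cdots X_m$. By Proposition~\ref{propupper} we may assume that $TX_1X_2$, $TX_1X_3$ and $TX_2X_3$ lie in $L_1\setminus L_2$. None of $TX_1^2$, $TX_2^2$, $TX_3^2$ is in $G$, so each of them is either in $L_2$ or outside $L_1$. Two of them are of the same kind, say $TX_1^2$ and $TX_2^2$.

If both are in $L_2$, then all monomials of $T(X_1+X_2)(X_1+X_2-1)$ are in $L_1$, and $TX_1X_2$ has coefficient $2\neq0$. We get a word in $C(L_1)\setminus C(L_2)$ of weight $q^2(q-2)(q-1)^{m-3}<\delta$.

If both are outside $L_1$, consider the word given by the functional
$$F\longmapsto\sum_{\vec z\in\{0,1\}^{m-3}}(-1)^{w_H(\vec z)}\big(F(1,1,0,\vec z)-2F(0,0,0,\vec z)+F(-1,-1,0,\vec z)\big).$$
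It vanishes on each monomial that is not a multiple of $TX_1^2$, $TX_1X_2$ or $TX_2^2$, and hence on $L_2$. On $TX_1X_2$ its value is $\pm2$. We get a word in $C(L_2)^\perp\setminus C(L_1)^\perp$ of weight $3\cdot2^{m-3}<\delta^\perp$. Both cases are impossible.
\end{proof}

\section{Relatively large length}\label{seclong}

By Theorem~\ref{thecounter}, reaching $\gamma$ over $\F_q$ itself requires other codes. We first note that two variables can always be merged into one.

\begin{lemma}\label{lemmerge}
There is a bijection $\Delta(s_1,s_2,s_3,\ldots,s_m)\to\Delta(s_1s_2,s_3,\ldots,s_m)$ that decreases neither $D$ nor $D^\perp$. So $\gamma$ does not decrease when two sizes are replaced by their product.
\end{lemma}
\begin{proof}
Replace $(i_1,i_2)$ by $i=i_1+s_1i_2$. Then $i+1\geq(i_1+1)(i_2+1)$, and $s_1s_2-i=(s_1-i_1)+s_1(s_2-i_2-1)\geq(s_1-i_1)(s_2-i_2)$.
\end{proof}

Now let $s_1\leq\cdots\leq s_m=s\leq q$ with $s\geq m$, and put $s'=m\lfloor s/m\rfloor$. Apply Proposition~\ref{propchain} with inner length $s'$, with $k=m$ and with $\nu=\lfloor n/s'\rfloor\leq2s^{m-1}\leq q^m$. Then append zeros to reach length $n$, which changes neither the codimension nor the relative distances. We call the result the \emph{grouped pair}. For fixed $m$ it has the same limiting rate as the optimal bivariate pairs, namely
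$$R(\alpha,\beta)=\int_0^1\max\Big\{0,\ 1-\frac{\alpha}{1-z}-\frac{\beta}{z}\Big\}\,dz.$$

\begin{proposition}\label{proprate}
Fix $m\geq3$. Consider a sequence of parameters with $s_2\to\infty$, $\gamma>0$, $\delta/n\to\alpha\in(0,1)$ and $\delta^\perp/n\to\beta$. Then the codimension $\ell$ of the grouped pair satisfies
$$\lim\ell/n=R(\alpha,\beta)>\limsup\gamma/n.$$
\end{proposition}
\begin{proof}
Divided by the length, (\ref{eqchain}) is the integral of a step function on $(0,1)$ with values in $[0,1]$. If $k$ is fixed and the inner and outer lengths tend to infinity, this function converges pointwise to the integrand of $R$. This gives the limit of $\ell/n$, and with $k=1$ it applies to~(\ref{eqgamma}) as well.

If $X_1^iN\in G$ with $N\in\Delta(s_2,\ldots,s_m)$, then $D^\perp(N)\geq\delta^\perp/s_1$ and $D(N)\geq c\delta/s_1$. Here we can always take $c=1$, and we can take $c=2$ for $\lfloor s_1/2\rfloor\geq s_1/3$ of the values of $i$. Merging $s_2,\ldots,s_{m-1}$ and using~(\ref{eqgamma}), we see that there are at most $(R(c\alpha,\beta)+o(1))n/s_1$ such $N$. Hence
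$$\limsup\gamma/n\leq\tfrac23R(\alpha,\beta)+\tfrac13R(2\alpha,\beta).$$
This is less than $R(\alpha,\beta)$ provided that $R(\alpha,\beta)>0$. The infimum of $\alpha/(1-z)+\beta/z$ is $(\sqrt\alpha+\sqrt\beta)^2$, so it remains to show that $\sqrt\alpha+\sqrt\beta<1$.

We may assume $\beta>0$. Take a monomial of $G$, and put $x_t=1-i_t/s_t$ and $y_t=(i_t+1)/s_t$. These numbers lie in $(0,1]$, and $x_t+y_t=1+1/s_t$. By the Cauchy-Schwarz inequality
$$\sqrt{\frac{\delta}{nx_1}}+\sqrt{\frac{\delta^\perp}{ny_1}}\leq\sqrt{x_2x_3}+\sqrt{y_2y_3}\leq\sqrt{(x_2+y_2)(x_3+y_3)}=1+o(1).$$
As $\min\{x_1,y_1\}\leq3/4$ and $\alpha,\beta>0$, the claim follows.
\end{proof}

\begin{example}
The effect of grouping is visible at moderate length. Let $q=s_1=s_2=s_3=8$ and $\delta=\delta^\perp=80$. The exponent vectors in $G$ are the permutations of $(3,3,4)$ and $(3,4,4)$, so no decreasing pair has codimension above $6$. Proposition~\ref{propchain} with $s=8$, $k=2$ and $\nu=64$ gives $\ell=2(23+23)$, and thus a code $[[512,92,80/80]]_8$.\demo
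\end{example}

Proposition~\ref{proprate} leaves out the cases where $\delta/n$ is close to $0$ or $1$, and the case of many variables. These are handled in Appendix~\ref{app}, which completes the proof of Theorem~\ref{themain}.

\begin{theorem}\label{thelong}
There is a constant $n_0$ with the following property. Let $2\leq s_1,\ldots,s_m\leq q$ with $n=s_1\cdots s_m\geq n_0$, and let $\delta,\delta^\perp$ be such that $\gamma>0$. Then one of the constructions listed in Appendix~\ref{app} gives an $(n,\ell,\delta,\delta^\perp)_q$-pair with $\ell\geq\gamma$.
\end{theorem}

\section{Concluding remarks}\label{secconcl}

The two Hermitian constructions of~\cite{CG} can also be replaced by one that uses every admissible basis vector. Let $\vec b_\lambda\in\F_{q^2}^{q^3}$ be the evaluation of a function of pole order $\lambda$, for $\lambda$ in $H^*=\{iq+j(q+1)\mid0\leq i<q^2,\ 0\leq j<q\}$. Let $\sigma$ and $\mu$ be the primary and the dual order bound. We use the following facts from \cite[Section 2]{CG}.
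\begin{itemize}
\item A linear combination with largest index $\lambda$ has weight at least $\sigma(\lambda)$, and $\sigma(\lambda)\geq q^3-\lambda$.
\item A word whose first non-zero inner product is with $\vec b_\lambda$ has weight at least $\mu(\lambda)$.
\item The map $\lambda\mapsto q^3+q^2-q-1-\lambda$ permutes $H^*$ and interchanges $\sigma$ and $\mu$.
\item For $\delta>q^2-q$ we have $\sigma(\lambda)\geq\delta$ if and only if $\lambda\leq q^3-\delta$.
\end{itemize}

\begin{proposition}
For all $\delta,\delta^\perp$ there is a $(q^3,\ell,\delta,\delta^\perp)_{q^2}$-pair with
$\ell=\#\{\lambda\in H^*\mid\sigma(\lambda)\geq\delta,\ \mu(\lambda)\geq\delta^\perp\}$.
\end{proposition}
\begin{proof}
By symmetry and duality we may assume $\delta\geq\delta^\perp$. Let $C_1$ be spanned by the $\vec b_\lambda$ with $\sigma(\lambda)\geq\delta$, and $C_2$ by those among them with $\mu(\lambda)<\delta^\perp$. Only the dual distance needs proof. Let the first non-zero inner product of $\vec c\in C_2^\perp\setminus C_1^\perp$ be with $\vec b_\lambda$, and suppose that $\mu(\lambda)<\delta^\perp$. Since $\vec b_\lambda\notin C_2$, also $\sigma(\lambda)<\delta$. For $\delta>q^2-q$ this is impossible, because $\vec c\notin C_1^\perp$ forces $\lambda\leq q^3-\delta$. For $\delta\leq q^2-q$ it is impossible because $\sigma(\lambda)+\mu(\lambda)\geq q^3-q^2+q+1>2(q^2-q)$.
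\end{proof}

For example, $q=7$ gives $[[343,7,296/12]]_{49}$ from $\lambda=37,38,43,\ldots,47$. With these designed distances the improved codes of~\cite{CG} are not nested, as $\lambda=48$ shows, and pairs of one-point codes reach only codimension $5$.\\

One would like Theorem~\ref{thelong} to hold without the condition $n\geq n_0$. For $n\leq q$ it does, by Lemma~\ref{lemmerge} and Reed-Solomon codes. So only finitely many tuples $(q,s_1,\ldots,s_m)$ are undecided, all with $m\geq3$. We have not computed $n_0$, and we know of no exception. Two further problems remain open: the exact optimum for decreasing pairs on $\F_q^m$ when $m\geq3$, and the higher relative weights of the pairs in Theorem~\ref{thetwo}.

\appendix

\section{Proof of Theorem~\ref{thelong}}\label{app}

\paragraph{Reductions.}
By Lemma~\ref{lemmerge} we may merge two sizes whenever their product is at most $q$. If $B\subset A$, the pair $C(B)\subset C(A)$ of \cite[Theorem 17]{GGHR} suffices. This covers $m=1$, and Theorem~\ref{thetwo} covers $m=2$. Passing to the dual pair interchanges $\delta$ and $\delta^\perp$. So we assume
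$$m\geq3,\qquad s_1\leq\cdots\leq s_m=s<s_1s_2,\qquad\delta\geq\delta^\perp,\qquad B\not\subseteq A.$$
Put $\alpha=\delta/n$ and $\varepsilon=1-\alpha$. We record six facts.
\begin{enumerate}
\item[(F1)] We have $s_t>\sqrt s$ for $t\geq2$, $n>s^{m/2}$ and $n>s^2$.
\item[(F2)] We have $\gamma\leq\#A$ and $\delta^\perp\leq\#A$, since the divisors of an element of $G$ lie in $A$.
\item[(F3)] We have $\delta>\sqrt n$. Indeed, $D(N)D^\perp(N)\geq n$ for all $N$, and for $N\in B\setminus A$ this product is less than $\delta^2$.
\item[(F4)] We have $\alpha\leq(1-1/s)^2$. Indeed, $1\in A$, so $B$ contains a monomial other than $1$ and $\delta^\perp\geq3$. Hence the elements of $G$ have degree at least $2$.
\item[(F5)] A monomial in $A$ has $i_t\leq\varepsilon s_t$ for all $t$ and degree at most $s\ln(1/\alpha)$, since $\alpha\leq\prod_t(1-i_t/s_t)$.
\item[(F6)] For any sizes with product $u$ and any real $y>0$, at least $\min\{u,\lceil y\rceil-1\}$ monomials have $D(N)<y$. This follows by merging all variables.
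\end{enumerate}

\paragraph{Constructions.}
Besides the pairs above we use the grouped pair, Lemma~\ref{lemprod}, and the following four instances of Lemma~\ref{lemconc} with $h=1$, padded with zeros to length $n$ if necessary. In each of them the stated condition and (F2) give $ke_1\geq\#A\geq\gamma$.
\begin{enumerate}
\item[(a)] \emph{Assume $n-\#A\geq2m\delta$.} Take the inner pair $\{\vec0\}\subset\F_q^m$ and $\nu=\lfloor n/m\rfloor$. Then $ke_1=m(\nu+2-\delta-\delta^\perp)\geq n-2m\delta$.

\item[(b)] \emph{Assume $\varepsilon s\geq8m$ and $\#A\leq\varepsilon^2n/32$.} Let $k=\lfloor\varepsilon s/4\rfloor\geq\varepsilon s/8\geq m$ and $\nu=n/s$. Take inner Reed-Solomon codes of length $s$ and dimensions $k$ and $2k$. Then $d_1\geq(1-\varepsilon/2)s$ and $d_1^\perp=k+1$. So $\delta/d_1\leq(1-\varepsilon/2)\nu$, and $ke_1\geq k\varepsilon\nu/2-\delta^\perp\geq\varepsilon^2n/16-\delta^\perp$.

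\item[(c)] \emph{Assume $2\#A\leq\sqrt{n/s^3}$.} Let $r$ be the least integer with $s^{2r+1}\geq n$, and let $\nu=\lfloor n/s^r\rfloor\leq q^{r+1}$. Take $V_0=\{\vec0\}$, and let $V_1$ consist of the polynomials of degree at most $1$ evaluated on $S_m^r$. This is an $(s^r,r+1,(1-1/s)s^r,1)_q$-pair. By (F4), $\delta/d_1\leq(1-1/s)n/s^r$. Hence $e_1\geq n/s^{r+1}-\delta^\perp\geq\sqrt{n/s^3}-\delta^\perp$.

\item[(d)] \emph{Assume $2\#A\leq s_{m-2}s_{m-1}/s$.} Let $\nu=s_{m-2}s_{m-1}\leq q^2$. Take $V_0=\{\vec0\}$, and let $V_1$ be spanned by $1$ and $X_m$ evaluated on $S_1\times\cdots\times S_{m-3}\times S_m$. This is an $(n/\nu,2,(1-1/s)n/\nu,1)_q$-pair. By (F4), $e_1\geq\nu/s-\delta^\perp$.
\end{enumerate}

If the theorem is false, there is a sequence of parameter sets as above, with $n\to\infty$, for which all the constructions fail. After passing to a subsequence, either $m\to\infty$, or $m$ is constant and $\delta/n$ and $\delta^\perp/n$ converge. In the latter case $s\to\infty$ and $s_2\to\infty$ by (F1), and Proposition~\ref{proprate} shows that $\alpha$ tends to $0$ or $1$. We treat the three remaining cases in turn. All claims refer to sufficiently late terms of the sequence.

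\paragraph{Case 1: $m\to\infty$.}
The mean of $1-i_t/s_t$ over $0\leq i_t<s_t$ is at most $3/4$. By Markov's inequality, among the monomials in any $j$ of the variables, the proportion with $\prod(1-i_t/s_t)\geq\eta$ is at most
\begin{equation}\label{eqmarkov}
(3/4)^j/\eta.
\end{equation}

Suppose first that $\alpha\leq1/(4m)$. Put $u=s_1\cdots s_{\lfloor m/2\rfloor}$, so that $u\leq\sqrt n<\delta$. By~(\ref{eqmarkov}), at least $u/2$ monomials $N'$ in the first $\lfloor m/2\rfloor$ variables have $D(N')<u/(8m)$. By (F6), at least $\min\{n/u,8m\delta/u-1\}\geq4m\delta/u$ monomials $N''$ in the other variables have $D(N'')<8m\delta/u$. Here $D$ is taken with respect to the variables in question. The products $N'N''$ lie outside $A$. So $n-\#A\geq2m\delta$, and (a) applies.

Suppose next that $\alpha>1/(4m)$ and $\varepsilon s\geq8m$. For $t\geq2$ we have $1/s_t<s^{-1/2}\leq\sqrt\varepsilon$. By (F5), each of the last four exponents of a monomial in $A$ therefore takes at most $\varepsilon s_t+1\leq2\sqrt\varepsilon\,s_t$ values. Applying~(\ref{eqmarkov}) to the other variables gives $\#A\leq16\varepsilon^2\cdot4m(3/4)^{m-4}n$, and (b) applies.

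Suppose finally that $\alpha>1/(4m)$ and $\varepsilon s<8m$. Put $\kappa=\lfloor s\ln(1/\alpha)\rfloor$. If $s>16m$, then $\varepsilon<1/2$ and $\kappa\leq2\varepsilon s\leq16m$. So in any case $\kappa\leq\min\{s,16m\}\ln(4m)$. By (F5),
$$\#A\leq\binom{m+\kappa}{m}\leq\min\big\{(m+1)^\kappa,\ (3+3\kappa/m)^m\big\}.$$
For $s\leq\sqrt m$ the first bound gives $\ln\#A=o(m)$, while $n\geq2^m$. For $s>\sqrt m$ the second gives $\ln\#A=O(m\ln\ln m)$, while $n>m^{m/4}$. Thus $\#A=n^{o(1)}$. As $s^3<n^{6/m}$, (c) applies.

\paragraph{Case 2: $m$ is constant and $\alpha\to1$.}
If $\varepsilon s_{m-2}<1$, then by (F5) only $X_{m-1}$ and $X_m$ occur in $A$. With $u=s_1\cdots s_{m-2}$ we then have $\gamma=\gamma(s_{m-1},s_m;\lceil\delta/u\rceil,\delta^\perp)$. Lemma~\ref{lemprod} gives the desired pair from Theorem~\ref{thetwo} and the $(u,1,u,1)_q$-pair $C(\emptyset)\subset C(\{1\})$.

Otherwise $\varepsilon s_t\geq1$ for $t\geq m-2$, and (F5) gives $\#A\leq(2\varepsilon)^3n$. If $\varepsilon s\geq8m$, then (b) applies because $\varepsilon\to0$. If $\varepsilon s<8m$, then $\#A\leq(8m+1)^m$ is bounded, while $s_{m-2}s_{m-1}/s\geq1/(\varepsilon^2s)>s/(64m^2)$ tends to infinity. So (d) applies.

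\paragraph{Case 3: $m$ is constant and $\alpha\to0$.}
We show that the codimension $\ell$ of the grouped pair exceeds $\gamma$. Define
$$H(\tau)=\sum_{d=1}^s\min\{n/s,\ \lceil\tau/d\rceil-1\}.$$
For the grouped pair,
$$\nu-\max\{0,e_g\}\leq\min\{\nu,\lceil\delta/d_g\rceil-1\}+\min\{\nu,\lceil\delta^\perp/d_g^\perp\rceil-1\},$$
and both $d_g$ and $d_g^\perp$ run through $1,m+1,\ldots,s'-m+1$. The term $\min\{\nu,\lceil\tau/d\rceil-1\}$ is at most $\tau$ for $d=1$. For each other $d$ in the list, $m$ times this term is at most the sum of the terms at $d-m+1,\ldots,d$. Since $\nu\leq(s/s')(n/s)$ and $n-s'\nu<s<\delta$, we obtain
\begin{equation}\label{eqred1}
n-\ell\leq(2m+1)\delta+\frac{s}{s'}\big(H(\delta)+H(\delta^\perp)\big).
\end{equation}

We turn to $n-\gamma=(n-\#A)+\#(A\cap B)$. Let $\rho(y)$ be the number of monomials in $\Delta(s_1,\ldots,s_{m-1})$ with $D(N)<y$. Sorting by the exponent of $X_m$, and using $N\mapsto N^*$ and (F6) for $B$, we get
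$$n-\#A=\sum_{d=1}^s\rho(\delta/d),\qquad\#B=\sum_{d=1}^s\rho(\delta^\perp/d)\geq H(\delta^\perp).$$
Two decreasing subsets of a product of chains are positively correlated under the uniform distribution~\cite{FKG}, that is, $\#(A\cap B)\geq\#A\,\#B/n$. A monomial outside $A$ has $1-i_t/s_t<\alpha^{1/m}$ for some $t$, so $\#A/n\geq1-m\alpha^{1/m}$. Therefore
\begin{equation}\label{eqred2}
\#(A\cap B)\geq(1-o(1))H(\delta^\perp).
\end{equation}

Next we claim that $\rho(y)\geq5y/4$ for $16\leq y\leq n/(4s)$. Put $v=s_2\cdots s_{m-1}$, which we may assume to be at least $16$. By Lemma~\ref{lemmerge}, $\rho(y)$ is at least the number of $(b,c)\in\{1,\ldots,s_1\}\times\{1,\ldots,v\}$ with $bc<y$. Let $p=\lceil y/v\rceil$. Either $p=1$ or $p<2y/v\leq s_1/2$, so $2p\leq s_1$. Count the pairs with $b\leq p$ and $c<y/p$, and those with $p<b\leq2p$ and $c<y/(2p)$. This gives $\rho(y)\geq3y/2-2p\geq3y/2-2y/v-2\geq5y/4$, as claimed.

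Let $\Sigma$ be the sum of $\delta/d$ over the integers $d$ with
$$\max\{1,4\alpha s\}\leq d\leq\min\{s,\delta/16\}.$$
For these $d$ the claim applies to $y=\delta/d$. Using (F6) for the other $d$ gives
\begin{equation}\label{eqred3}
n-\#A\geq H(\delta)+\Sigma/4.
\end{equation}
The ratio of the two limits for $d$ is $\min\{s,\delta/16,1/(4\alpha),n/(64s)\}$, which tends to infinity. Hence $\delta=o(\Sigma)$. In $H(\delta)$ the terms with $d<4\alpha s$ contribute at most $4\delta$. The terms with $d>\delta/16$ are less than $16$ and vanish for $d\geq\delta$. So $H(\delta^\perp)\leq H(\delta)\leq\Sigma+20\delta=O(\Sigma)$. Since $s/s'\to1$, the estimates~(\ref{eqred1}), (\ref{eqred2}) and~(\ref{eqred3}) yield
$$\ell-\gamma\geq\Sigma/4-o(\Sigma)>0.$$

In every case one of the constructions succeeds, contrary to the choice of the sequence.\qed

\end{document}
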